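# A short proof that contiguous envy-free cake cutting is PPAD-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawase, Roy and Sanpui recently proved that computing a contiguous $\varepsilon$-envy-free cake allocation is PPAD-complete for additive valuations. Their hardness result holds for unary $\varepsilon$ and for densities with two common values $\lambda,2\lambda$ and at most six breakpoints. We give a simpler proof. It uses a single two-agent gadget, which works because two agents cannot own three pieces. The proof also strengthens the theorem: four breakpoints suffice, and hardness holds for $\varepsilon=c/n$ with $n$ agents, which is optimal for these densities up to the constant $c$. A short addendum shows that, if densities may vanish, the problem is PPAD-complete for a constant $\varepsilon$.

## 1. Introduction

The cake is $[0,1]$. Each of $n$ agents has an additive valuation $V_i$ with $V_i([0,1])=1$, given by an explicit nonnegative rational piecewise-constant density. A *contiguous allocation* cuts the whole cake into $n$ intervals, called *pieces*, and gives one piece $X_i$ to each agent $i$, in any order. Pieces may have length zero. The allocation is *$\varepsilon$-envy-free* if $V_i(X_i)\ge V_i(X_j)-\varepsilon$ for all $i,j$. The problem **Contiguous-EF** asks for such an allocation with rational cuts, given the densities and a rational $\varepsilon>0$.

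### Previous results

Contiguous envy-free allocations always exist [10, 11], and Contiguous-EF is in PPAD [3]. Envy $1/3$ [5], and even $1/4+o(1)$ [1], can be achieved in polynomial time. Until recently, PPAD-hardness was known only for non-additive preferences [3, 6].

Kawase, Roy and Sanpui [7, Theorem 1] proved that Contiguous-EF is PPAD-complete. Their hardness holds even when $\varepsilon$ is unary, every density takes only two common values $\lambda$ and $2\lambda$, and every density has at most six breakpoints. Their instances have $\varepsilon=\Theta(n^{-4})$.

Mackenzie and Suzuki [8] then extended the method of [7] to every fixed $n\ge13$, in a different input model where valuations are given succinctly by circuits. To my knowledge, [7] contains the only previous proof for explicit densities.

### What is new

The main contribution is a simpler proof of the theorem of [7], in the following stronger form.

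**Theorem 1.** *Contiguous-EF is PPAD-complete. Hardness holds even when all of the following conditions hold:*

- *$\varepsilon=10^{-10}/n$, so that $\varepsilon$ may be given in unary;*
- *every density takes only the values $\lambda$ and $2\lambda$, for one $\lambda>0$ common to all agents;*
- *every density has at most four breakpoints.*

For such densities, $n$ pieces of equal length give envy at most $\lambda/n\le1/n$. Theorem 1 therefore closes the gap between $n^{-4}$ and $n^{-1}$ left open in [7].

The complexity for fixed $\varepsilon$ and general densities was also left open in [7]. Reproving one lemma for a modified instance gives the following result.

**Theorem 2.** *Contiguous-EF is PPAD-complete for the constant $\varepsilon=10^{-22}$, even when every density has at most ten breakpoints.*

### The idea, and comparison with the earlier proof

We take three ideas from [7]: reduce from threshold games, let agents value a piece at its length plus a small bonus, and encode a number by the displacement of a cut.

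The difficulty is that a solution may assign the pieces to the agents in any order. In [7] this is handled globally. The game is encoded in the prefix counts of a family of index sets. All agents are linked in one cyclic order compatible with those sets, and three bonus patterns are tuned so that the pieces admit supporting prices. The prices are shown to be nearly equal around the cycle, and the game is recovered by subtracting the average price.

We need no index sets, cyclic order or prices. Ignoring small errors, our argument is as follows.

1. A piece has the maximum length $B$ unless its owner has a bonus in it.
2. Shortening a piece moves all later cuts to the left. The displacement $y$ of the cuts thus acts as a register that is updated from left to right.
3. A *wire* reads $\max(1-y,0)$ at one place and adds it to the register at another. It consists of two agents who compete for three pieces. One of the three must go to somebody else, so it has length $B$. This determines the lengths of the other two.

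A wire that writes immediately after it reads computes $y\mapsto\max(y,1)$. We use this both to apply a threshold and to clear the register, so no second gadget is needed.

## 2. The two cited facts

We use the same two published results as [7], and no result of [7] itself.

**Fact A** ([3]; see also [4, 6]). *Contiguous-EF is in PPAD, even when $\varepsilon$ is given in binary.*

A *threshold game* [9] is a directed graph. Given numbers $z_v\in[0,1]$ on its vertices, write $\sigma_v=\sum_{u\to v}z_u$. The vector $z$ is a *$\delta$-equilibrium* if, for every vertex $v$,

$$\sigma_v<\tfrac12-\delta\ \Rightarrow\ z_v\ge1-\delta,\qquad \sigma_v>\tfrac12+\delta\ \Rightarrow\ z_v\le\delta .$$

**Fact B** ([2, Theorem 4.23]). *For every constant $0<\delta<1/6$, finding a $\delta$-equilibrium is PPAD-hard, even when all indegrees and outdegrees are at most two.*

We use $\delta=1/7$. Write $a^+=\max(a,0)$ and $\operatorname{clip}(a)=\min(a^+,1)$. Both maps are 1-Lipschitz. The notation $a=b\pm c$ means $|a-b|\le c$, and $|F|$ is the length of $F$.

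## 3. The construction

Fix a threshold game with indegrees and outdegrees at most two. We use the following constants, which are not optimized:

$$B=10^5,\qquad \eta=10^{-5},\qquad \gamma=100\eta=10^{-3}.$$

We work on a cake $[0,L]$ and normalize at the end. Each agent $i$ has density 2 on one or two intervals of total length 8, called her *blocks*, and density 1 elsewhere. Call this valuation $U_i$.

The left part of the cake is divided into consecutive intervals called *cells*, starting at 0. Cells have length $B$ unless stated otherwise.

**Wires.** A *wire* consists of three consecutive cells (its *reader*), one further cell (its *writer*), and two agents, numbered 1 and 2. If the reader starts at $p$, put

$$R_i=[\,p+iB-1,\ p+iB+3\,]\qquad(i=1,2).$$

Let $W$ be the interval of length 4 centered in the writer. The blocks of agent $i$ are $R_i$ and $W$. The writer may lie on either side of the reader.

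```
                        reader                        writer
cells    |-----------|-----------|-----------| ... |-----------|
agent 1             ####                               ####
agent 2                         ####                   ####
                     R1          R2                     W
```

A *drain* is a wire whose writer comes immediately after its reader and has length $B-1$.

**Layout.** For each arc $u\to v$, create three wires *from $u$ to $v$*. Each vertex $v$ gets a *segment* of consecutive cells, which contains, from left to right:

1. the writers of the wires into $v$ (at most 6 cells);
2. one drain (4 cells);
3. the readers of the wires out of $v$ (at most 18 cells);
4. 300 *closing* drains (1200 cells).

Place the segments one after another. Let $m$ be the number of wires, including drains, so that there are $4m$ cells. Put

$$n=20m/\eta,\qquad L=n(B-2\eta).$$

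Besides the $2m$ wire agents there are $n-2m$ *fillers*. Each filler has the single block $[L-8,L]$, far to the right of all cells.

**Normalization.** Every agent has total value $L+8\le nB$. Set $V_i([a,b])=U_i([La,Lb])/(L+8)$. The resulting densities take only the values $\lambda=L/(L+8)$ and $2\lambda$, and have at most four breakpoints. Set $\varepsilon=\eta/(nB)=10^{-10}/n$.

The number $n$ is linear in the number of vertices. Hence the instance, with $\varepsilon$ in unary, can be written down in polynomial time. Scaling any $\varepsilon$-envy-free allocation by $L$ gives an $\eta$-envy-free allocation for the valuations $U_i$.

## 4. Proof of Theorem 1

Fix any $\eta$-envy-free allocation for the $U_i$. Define the *deficit* of a piece $F$ as $d(F)=B-|F|$.

**Lemma 1.** *Every piece $F$ satisfies $0\le d(F)\le3\eta+b$, where $b\le8$ is the length of the part of $F$ covered by its owner's blocks.*

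*Proof.* Let $\ell$ be the length of a longest piece, so $\ell\ge L/n=B-2\eta$. Every agent values her own piece at least $\ell-\eta\ge B-3\eta$, which gives the upper bound. The union of all blocks has length $12m+8\le n\eta$, so

$$n(\ell-\eta)\le\sum_iU_i(X_i)\le L+n\eta=n(B-\eta).$$

Hence $\ell\le B$, which gives the lower bound. ∎

Match the $j$th cell with the $j$th piece from the left. The *lag* at the right end of a cell is the position of that end minus the position of the right end of its piece. The lag at the point 0 is 0. A run of cells is *entered* with the lag at its left end and *left* with the lag at its right end.

Crossing a cell adds the deficit of its piece to the lag, and also subtracts 1 if the cell is the writer of a drain. By Lemma 1, **each cell changes the lag by at most 9, and only drains can decrease it.**

Call a cell *aligned* if the lags at both of its ends are at most $B/4$ in absolute value.

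**Lemma 2 (wires).** *Suppose that the four cells of a wire are aligned and that its reader is entered with lag $y\ge-\frac12$. Then the reader changes the lag by at most $\gamma$, and the writer's piece has deficit $(1-y)^+\pm\gamma$.*

*Proof.* Let $F_0,F_1,F_2$ be the reader's pieces, with deficits $d_0,d_1,d_2$. Let $Q$ be the writer's piece, with deficit $q$.

Call every agent other than the two of this wire an *outsider*. All blocks of outsiders are more than $B/4$ away from the four cells, so they miss the four pieces. By Lemma 1, any of the four pieces that an outsider owns has deficit at most $3\eta$.

By alignment, $W\subseteq Q$. Also $R_i\subseteq F_i$, except for an initial part of length $x_i$ that lies in $F_{i-1}$, where

$$x_1=(1-y-d_0)^+,\qquad x_2=(1-y-d_0-d_1)^+. \tag{1}$$

In particular,

$$x_1-d_1\le x_2\le x_1\le\tfrac32. \tag{2}$$

Say that a piece $F$ *costs* agent $i$ the amount $B+4-U_i(F)$. Then, for agent $i\in\{1,2\}$:

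- $F_i$ costs $d_i+x_i$;
- $Q$ costs $q$;
- every other piece of the allocation costs at least $4-x_i\ge\frac52$.

Her own piece costs her at most $\eta$ more than any other piece. Since two agents cannot own three pieces, an outsider owns one of $Q,F_1,F_2$.

*Case 1: an outsider owns $Q$.* Then $q\le3\eta$. Each agent $i$ owns a piece that costs her at most $q+\eta$, and this can only be $F_i$. Thus $d_i+x_i\le q+\eta\le4\eta$ for $i=1,2$.

*Case 2: an outsider owns $F_k$, where $\{i,k\}=\{1,2\}$.* Then $d_k\le3\eta$. Agent $k$ owns a piece that costs her at most $x_k+4\eta<\frac52$, so she owns $Q$. Agent $i$ owns a piece that costs her at most $q+\eta<\frac52$, so she owns $F_i$. Thus

$$d_i+x_i\le q+\eta\le x_k+5\eta .$$

For either value of $k$, (2) gives $x_k\le x_i+d_k\le x_i+3\eta$. Hence $d_i\le8\eta$.

In both cases an outsider owns $F_0$, so the reader changes the lag by $d_0+d_1+d_2\le14\eta$. In both cases we also have $x_2-\eta\le q\le x_1+4\eta$. By (1), it follows that $q=(1-y)^+\pm15\eta$. ∎

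Since $y+(1-y)^+-1=(y-1)^+$, Lemma 2 shows that a drain with aligned cells, entered with lag $y\ge-\frac12$, is left with lag

$$(y-1)^+\pm2\gamma. \tag{3}$$

**Lemma 3 (clearing).** *Every segment is entered with lag $0\pm2\gamma$, and every wire satisfies the hypotheses of Lemma 2.*

*Proof.* We use induction over the segments. The first is entered with lag 0. Suppose that a segment is entered with lag $0\pm2\gamma$.

The segment has at most 1228 cells, and $2\gamma+9\cdot1228<B/4$, so all its cells are aligned. Only drains decrease the lag. By (3), a drain entered with lag at least $-2\gamma$ is also left with lag at least $-2\gamma$. Hence every reader in the segment is entered with lag at least $-2\gamma$, and (3) applies to all its drains.

At most 28 cells precede the closing drains, so the first closing drain is entered with lag at most $2\gamma+9\cdot28<253$. By (3), each drain turns a lag $y$ into a lag of at most $\max(y-0.99,\,1)$. The last of the 300 closing drains is therefore entered with lag at most 1. By (3), it is left with lag $0\pm2\gamma$, which completes the induction. Along the way we have shown that every cell is aligned and that every reader is entered with lag at least $-2\gamma$. ∎

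**Decoding.** Let $t_v$ be the lag with which the first drain in the segment of $v$ is left. Output

$$z_v=\operatorname{clip}(1-t_v).$$

These numbers can be computed from the cuts in polynomial time. Since $t_v\ge-2\gamma$, we have $(1-t_v)^+=z_v\pm2\gamma$.

Consider a wire from $u$ to $v$. At most five readers lie between the first drain of $u$ and the reader of this wire. By Lemma 2, its reader is entered with lag $t_u\pm5\gamma$, so its writer's piece has deficit

$$(1-t_u)^+\pm6\gamma=z_u\pm8\gamma.$$

The segment of $v$ is entered with lag $0\pm2\gamma$. It begins with three such writers for each of the at most two arcs into $v$. Its first drain is therefore entered with lag $3\sigma_v\pm50\gamma$. By (3), $t_v=(3\sigma_v-1)^+\pm52\gamma$, and so

$$z_v=\operatorname{clip}(2-3\sigma_v)\pm52\gamma,\qquad\text{where } 52\gamma<\tfrac1{14}.$$

If $\sigma_v<\frac12-\frac17$, then $2-3\sigma_v>\frac{13}{14}$, so $z_v\ge\frac67$. If $\sigma_v>\frac12+\frac17$, then $2-3\sigma_v<\frac1{14}$, so $z_v\le\frac17$.

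Thus $z$ is a $\frac17$-equilibrium. Fact B gives hardness, and Fact A gives membership. This proves Theorem 1. ∎

## 5. Addendum: constant envy

This section proves Theorem 2 and is not needed for Theorem 1. The tolerance $\eta$ above is already a constant. The factor $1/n$ arose only because every agent values the whole cake. We now confine each agent to a set of constant length and prove Lemma 1 again.

**Construction.** Keep the cells, which lie in $[0,4mB]$, and keep the wires. Discard the old fillers and the old value of $L$. Form *groups* of agents, each with a *home* of length at most $5B$ inside $[0,(4m+1)B]$:

- For each $j=1,\dots,4m$, form a group with home $[(j-1)B,(j+1)B]$.
- For each wire agent, form a group containing her. Its home is the set of points of the cake within distance $B$ of her blocks.

Add $G=20B/\eta$ new fillers, with no blocks, to every group. Give every group a *zone*, which is an interval of length $G(B-2\eta)+4B$. Lay the zones end to end from the point $4mB$, and end the cake with the last zone.

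The *support* of a group is the union of its home, its zone, and the $B$ units of cake following its zone, if there are any. Its length is at most

$$G(B-2\eta)+10B<G(B-\eta).$$

Each agent has density 2 on her blocks, 1 on the rest of her group's support, and 0 elsewhere. Call this valuation $U_i'$. Its density has at most ten breakpoints, and its total value is at most $GB=2\cdot10^{16}$.

Rescale the cake to $[0,1]$ and normalize each valuation. Any $10^{-22}$-envy-free allocation of the normalized instance gives an $\eta$-envy-free allocation for the $U_i'$. Fix such an allocation.

**Every piece is shorter than $B$.** In each group, one of the $G$ fillers owns less than $B-\eta$ of the support. Her envy is at most $\eta$, so every piece contains less than $B$ of that support. But every subinterval of the cake of length $B$ lies inside some support.

**Every agent values her piece at least $B-3\eta$.** The *private part* of a zone is the zone without its first $B$ units. Only the zone's own group values it. Since all pieces are shorter than $B$, the pieces contained in a private part cover all but at most $2B$ of it. Their total length is thus at least

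$$G(B-2\eta)+B>(G+1)(B-2\eta).$$

Call a group *poor* if all pieces contained in its private part are shorter than $B-2\eta$. The private part of a poor group then contains more than $G+1$ pieces.

A member of a group that is not poor values her own piece at least $B-3\eta>0$. She therefore owns no piece contained in another group's private part. Hence all pieces contained in the private parts of poor groups belong to members of poor groups. Since each group has at most $G+1$ members, no group can be poor, and the claim follows.

**Conclusion.** These two claims give Lemma 1 for the new instance. Apart from Lemma 1, Section 4 uses envy-freeness only in Lemma 2, where wire agent $i$ compares her own piece with a piece $F\in\{F_i,Q\}$. Such a piece meets her blocks and is shorter than $B$, so it lies in her home. Let $U_i$ still denote the valuation with density 2 on her blocks and 1 elsewhere. Then

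$$U_i(X_i)\ge U_i'(X_i)\ge U_i'(F)-\eta=U_i(F)-\eta .$$

So Lemma 2, Lemma 3 and the decoding hold unchanged, and we again obtain a $\frac17$-equilibrium. With Facts A and B, this proves Theorem 2. ∎
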